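\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{dsfont}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{center}
{\Large\textbf{The central limit theorem in the Duffin--Schaeffer problem with an application to restricted denominators}}

\vspace{8mm}

{\footnotesize \textbf{Keywords:} metric Diophantine approximation, limit law, overlap estimate,\\ Farey fractions, martingale approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
We study the number of reduced fractions $p/q$ with $q\le N$ that lie within $\psi(q)/q$ of a random real number. Its almost sure asymptotics are known for every $\psi$, whereas the central limit theorems of LeVeque, Philipp and Fuchs require monotonicity. We prove Gaussian limit laws without monotonicity in two settings: for every $\psi(q)=O(1/q)$, and for every $\psi\le1/2$ whose mass on each dyadic scale tends to zero. As an application, the number of reduced solutions of $|\alpha-p/q|<C/q^2$ with $q$ in an arbitrary set of integers is asymptotically normal whenever its mean diverges. An example shows that the limit law need not be Gaussian for general $\psi$.
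\end{abstract}

\section{Introduction}

Counting the good rational approximations to a random real number is one of the oldest problems of metric number theory. Given $\psi:\mathbb N\to[0,1/2]$, let $r_q=\psi(q)/q$, and let $A_q\subseteq\mathbb R/\mathbb Z$ be the union of the intervals $(p/q-r_q,p/q+r_q)$ with $\gcd(p,q)=1$. This set has Lebesgue measure $\lambda_q=2\varphi(q)r_q$. For $\alpha$ uniformly distributed on $\mathbb R/\mathbb Z$, put
\[ S_N=\sum_{q\le N}\one_{A_q}(\alpha),\qquad \Psi_N=\E S_N=\sum_{q\le N}\lambda_q,\qquad \sigma_N^2=\Var S_N . \]
Duffin and Schaeffer \cite{DS} conjectured that $S_N\to\infty$ a.s.\ whenever $\Psi_N\to\infty$. Erd\H os \cite{ER} and Vaaler \cite{VA} settled the case $\psi(q)=O(1/q)$, and Koukoulopoulos and Maynard \cite{KM} the general case. Aistleitner, Borda and Hauke \cite{ABH} then proved the strong law $S_N\sim\Psi_N$. Koukoulopoulos, Maynard and Yang \cite{KMY} showed that $\sigma_N^2\ll_\varepsilon\Psi_N^{1+\varepsilon}$ and that $S_N=\Psi_N+O(\Psi_N^{1/2+\varepsilon})$ a.s. None of these results requires $\psi$ to be monotone. See \cite{HA} for a survey.

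Much less is known about the distribution of $S_N-\Psi_N$. LeVeque \cite{LE} proved a central limit theorem (CLT) when $q\psi(q)$ is nonincreasing and sufficiently regular, and his result was extended by Philipp \cite{PH}, Samur \cite{SA} and Fuchs \cite{FU}. These proofs use the weak dependence of the partial quotients of $\alpha$. They depend on $\psi$ being regular, so that the size of a denominator matters but its arithmetic does not. The purpose of this paper is to prove the CLT for irregular $\psi$.

We sort the denominators by the length of their intervals. For $j\ge1$, let
\[ \mathcal L_j=\{q\le N: 2^{-j-1}<r_q\le2^{-j}\},\qquad m_j=m_j(N)=\sum_{q\in\mathcal L_j}\lambda_q . \]
Thus $\sum_jm_j=\Psi_N$. Our first result allows $\psi$ to be of any size.

\begin{thm}\label{sparse} Let $\psi:\mathbb N\to[0,1/2]$ be arbitrary.
\begin{enumerate}
\item[(i)] We have $\sigma_N^2=\Psi_N+O\big(\sum_j(m_j^{3/2}+m_j^2)\big)$ with an absolute implied constant.
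\item[(ii)] If $\Psi_N\to\infty$ and $\sum_jm_j^2=o(\Psi_N)$, then $\sigma_N^2\sim\Psi_N$ and
\[ \frac{S_N-\Psi_N}{\sqrt{\Psi_N}}\overset{d}{\to}\mathcal N(0,1). \]
\end{enumerate}
\end{thm}

\noindent The hypothesis on $\sum_j m_j^2$ holds whenever $m_j(\infty)\to0$ as $j\to\infty$. This covers every $\psi(q)=o(1/q)$. It also covers every $\psi\le1/2$ for which the divergence is slow in the sense that $\Psi_{N^2}-\Psi_N\to0$. Indeed, all $q\in\mathcal L_j$ satisfy $q<2^j$, and those with $q\le2^{j/4}$ contribute $O(2^{-j/2})$ to $m_j$.

If the $m_j$ do not tend to zero, then the overlaps of the sets $A_q$ contribute to the variance. Our second result treats this situation in the setting of Erd\H os and Vaaler.

\begin{thm}\label{dense} Let $\psi:\mathbb N\to[0,1/2]$ satisfy $\psi(q)\le C/q$ with a constant $C>0$, and assume that $\Psi_N\to\infty$.
\begin{enumerate}
\item[(i)] We have $\sigma_N^2\ll\Psi_N$, and for every $t\in\mathbb R$,
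\begin{equation}\label{cf}
\E\exp\left(it\frac{S_N-\Psi_N}{\sqrt{\Psi_N}}\right)-\exp\left(-\frac{t^2\sigma_N^2}{2\Psi_N}\right)\to0 .
\end{equation}
\item[(ii)] Assume also that $q\psi(q)$ is bounded away from zero on the support of $\psi$, or that $C$ is less than a suitable absolute constant. Then $\sigma_N^2\asymp\Psi_N$ and
\[ \frac{S_N-\Psi_N}{\sigma_N}\overset{d}{\to}\mathcal N(0,1). \]
\end{enumerate}
\end{thm}

\noindent The ratio $\sigma_N^2/\Psi_N$ need not converge, which is the reason for the form of \eqref{cf}. The extra assumptions in (ii) serve only to bound the variance from below; we do not know whether they can be omitted. Theorems \ref{sparse} and \ref{dense} (ii) together include every $\psi$ with $q\psi(q)$ nonincreasing and $\Psi_N\to\infty$. Some restriction on $\psi$ is necessary, as we show in Section \ref{applsection}.

Both theorems are proved by approximating $S_N-\Psi_N$ by a martingale. The error is controlled by a bilinear estimate of Hauke, Vazquez and Walker \cite{HVW}, a refinement of the main estimate of \cite{KM}. In Theorem \ref{dense} we must also show that the quadratic variation is nearly deterministic. This requires that pairs of Farey neighbors, with both denominators restricted to arbitrary sets, remain equidistributed down to the scale of their mean spacing. Let $\bar z$ denote the inverse of $z$ modulo $y$.

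\begin{thm}\label{bilinear} For every $\varepsilon>0$ there exists $\eta>0$ with the following property. Let $Q\ge1$ and $a,b:\mathbb N\to[-1,1]$. Let $I:\mathbb R/\mathbb Z\to[-1,1]$ have mean zero and Lipschitz constant at most $\eta Q^2$. Then
\[ \Bigg|\sum_{\substack{y,z\le Q\\ \gcd(y,z)=1}}a(y)b(z)I\left(\frac{\bar z}{y}\right)\Bigg|\le\varepsilon Q^2 . \]
\end{thm}

\noindent The bounds for Kloosterman fractions due to Duke, Friedlander and Iwaniec \cite{DFI} and Bettin and Chandee \cite{BC} save a power of $Q$ in such sums, but only if the frequencies of $I$ are at most a small power of $Q$. We need all frequencies up to $o(Q^2)$. To reach them, we use the method of K\'atai \cite{KAT} and Bourgain, Sarnak and Ziegler \cite{BSZ} to remove $a$ and $b$ at the cost of congruence conditions on matrices in $\mathrm{SL}(2,\mathbb Z)$.

Section \ref{applsection} contains the application and the counterexample. The overlap estimates are given in Section \ref{overlapsection}, and Theorem \ref{bilinear} is proved in Section \ref{fareysection}. The limit laws are deduced in Section \ref{limitsection}, and the lower bound for the variance in Section \ref{lowersection}.

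\section{An application to restricted denominators}\label{applsection}

A basic source of non-monotone functions $\psi$ is the requirement that $q$ belong to a given set. Residue classes can be treated with the Gauss--Kuzmin theorems modulo $m$ of Sz\"usz \cite{SZ} and Borda \cite{BO}; the latter proved the CLT for the number of convergent denominators in a residue class. For the inequality \eqref{hurwitz} below, no structure on the set is needed.

\begin{cor}\label{sets} Let $C>0$, and let $\mathcal A\subseteq\mathbb N$ be any set with $\sum_{q\in\mathcal A}\varphi(q)/q^2=\infty$. The number of coprime solutions of
\begin{equation}\label{hurwitz}
\left|\alpha-\frac pq\right|<\frac C{q^2},\qquad q\in\mathcal A,\quad q\le N,
\end{equation}
centered by its mean and divided by its standard deviation, converges in distribution to $\mathcal N(0,1)$. The variance has the same order as the mean, and is asymptotic to the mean if $\mathcal A$ has density zero.
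\end{cor}

\noindent This follows from Theorems \ref{dense} (ii) and \ref{sparse} (ii) with $\psi(q)=\one_{\mathcal A}(q)\min\{C/q,1/2\}$, since the truncation changes the count by $O(1)$. For instance, for prime denominators the mean and the variance are both asymptotic to $2C\log\log N$.

\begin{remark} The CLT can fail even if all $m_j\le1$, as the following variant of the Erd\H os--Fortet example \cite{KAC} shows. The numbers $h!\pm1$ have at most $h$ prime factors, all greater than $h$, so $\varphi(q)/q\to1$ along them. Let $n_k$ be a subsequence of $h!-1$, and let $\psi=1/4$ on the numbers $n_k$ and $n_k+2$, with $\psi=0$ elsewhere. Choose $n_k$ so sparse that $\sum_kn_k/n_{k+1}<\infty$, and that the sum of $1-\varphi(q)/q$ over the support of $\psi$ is finite.

Let $u$ be the indicator of $(-1/4,1/4)+\mathbb Z$, and let $f(\alpha,x)=u(x)+u(x+2\alpha)-1$. For $N=n_K+2$ we have $\Psi_N=K+O(1)$, and $S_N-\Psi_N$ equals $\sum_{k\le K}f(\alpha,n_k\alpha)$ up to an error bounded in $L^1$. In the integral
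\[ \int_0^1\prod_{k\le K}\exp\big(itf(\alpha,n_k\alpha)/\sqrt K\big)\dd\alpha, \]
replace the factors by their averages over $x$, starting from the last one. At step $k$ the product of the other factors has total variation $O(n_{k-1})$, where $n_0=1$. The step therefore costs $O(K^{-1/2}n_{k-1}/n_k)$. The quantity $\int_0^1f(\alpha,x)^2\dd x=1-2\,\mathrm{dist}(2\alpha,\mathbb Z)$ is uniformly distributed on $[0,1]$. Hence the integral tends to $\int_0^1e^{-t^2v/2}\dd v$, which is not a Gaussian characteristic function.
\end{remark}

\section{Overlap estimates}\label{overlapsection}

From now on, $\ell$ denotes a prime, $\mu$ is the M\"obius function, and $\|\cdot\|$ is the norm of $L^2(\mathbb R/\mathbb Z)$. Let
\[ F(q,q')=\prod_{\ell\,\mid\, qq'/\gcd(q,q')^2}\big(1+4\ell^{-3/4}\big). \]
The first lemma is a two-sided relative of the overlap estimates in \cite{PV,ABH,KMY}.

\begin{lem}\label{pairlemma} Let $k:\mathbb R\to\mathbb R$ vanish outside $[-\delta,\delta]$ and have total variation at most $V$. Let $K(q,q')$ be the sum of $k(p/q-p'/q')$ over all $1\le p\le q$ and $p'\in\mathbb Z$ with $\gcd(p,q)=\gcd(p',q')=1$. Then
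\[ K(q,q')-\varphi(q)\varphi(q')\int_{\mathbb R}k\ll
\begin{cases} V\delta\,\varphi(q)\varphi(q')\dfrac{F(q,q')}{(\delta\lcm(q,q'))^{1/4}}&\text{if }q\ne q',\\[2mm] V\varphi(q)&\text{if }q=q'.\end{cases} \]
\end{lem}

\begin{proof} Let $\nu_n$ be the uniform probability measure on $n^{-1}\mathbb Z/\mathbb Z$. The counting measure of the reduced fractions with denominator $q$ is $\sum_{d\mid q}\mu(q/d)d\,\nu_d$. The convolution of these measures for $q$ and $q'$ is therefore $\sum_n\kappa(n)\nu_n$, where
\[ \kappa(n)=\sum_{\substack{d\mid q,\ d'\mid q'\\ \lcm(d,d')=n}}\mu(q/d)\mu(q'/d')dd' . \]
Its total mass is $\sum_n\kappa(n)=\varphi(q)\varphi(q')$, and its mass at $0$ is $\sum_n\kappa(n)/n=\varphi(q)\one_{\{q=q'\}}$. Thus the left-hand side in the lemma equals
\[ \varphi(q)k(0)\one_{\{q=q'\}}+\sum_n\kappa(n)\rho(n),\qquad \rho(n)=\frac1n\sum_{h\ne0}k\left(\frac hn\right)-\int_{\mathbb R}k . \]
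Comparing a Riemann sum with the integral gives $\rho(n)\ll V/n$. If $n\delta<1$, then the sum over $h$ vanishes and $\rho(n)\ll V\delta$. In particular, $\rho(n)\ll V\delta(n\delta)^{-1/4}$ for all $n$.

The function $\kappa$ is a product of local factors. Suppose that $\ell$ has exponents $a\ge b$ in $q$ and $q'$ in some order, with $a\ge1$. The local factor is supported on $\ell^{a-1}$ and $\ell^a$. Its values there are $-\ell^{a-1}\varphi(\ell^b)$ and $\ell^a\varphi(\ell^b)$ if $a>b$, and $\ell^{2a-2}$ and $\ell^{2a}-2\ell^{2a-1}$ if $a=b$. Thus $\kappa\ge0$ when $q=q'$, and the second claim follows from $\rho(n)\ll V/n$. In general,
\[ \sum_n\frac{|\kappa(n)|}{n^{1/4}}=\frac{\varphi(q)\varphi(q')}{\lcm(q,q')^{1/4}}\prod_{\ell:\,a>b}\frac{\ell+\ell^{1/4}}{\ell-1}\prod_{\ell:\,a=b}\left(1+\frac{\ell^{1/4}-1}{(\ell-1)^2}\right). \]
The first product is at most $F(q,q')$, and the second is bounded.
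\end{proof}

Let $L_u(q,q')$ be the sum of $1/\ell$ over the primes $\ell\ge u$ dividing $qq'/\gcd(q,q')^2$. We use the case $\varepsilon=1/4$, $f=g=\varphi$ of \cite[Theorem 1.7]{HVW}, which reads as follows. Let $\psi_1,\psi_2:\mathbb N\to[0,\infty)$ be finitely supported, let $w_i(q)=\varphi(q)\psi_i(q)/q$, and let $u\ge1$ and $H\ge0$. Then
\begin{equation}\label{hvw}
\sum_{\substack{\max\{q'\psi_1(q),\,q\psi_2(q')\}\le\gcd(q,q')\\ L_u(q,q')\ge H}}w_1(q)w_2(q')\ll\bigg(e^{-Hu}\sum_qw_1(q)\sum_{q'}w_2(q')\bigg)^{3/4}
\end{equation}
with an absolute implied constant.

\begin{lem}\label{gcdlemma} Let $i,j\ge1$ and $\delta\ge\max\{2^{-i},2^{-j}\}$, and put $\theta=2^{-i-j}/\delta^2$. Then
\[ \sum_{q\in\mathcal L_i,\ q'\in\mathcal L_j}\lambda_q\lambda_{q'}\frac{F(q,q')}{(\delta\lcm(q,q'))^{1/4}}\ll\theta^{1/16}\big((m_im_j)^{3/4}+m_im_j\big). \]
\end{lem}

\begin{proof} Give each pair $(q,q')\in\mathcal L_i\times\mathcal L_j$ the weight $\lambda_q\lambda_{q'}$. For $y>0$, let $\mathcal E_y$ be the set of pairs with $\delta\lcm(q,q')\le y$. Apply \eqref{hvw} to the functions $\psi_1=(2^i\delta/y)\psi\one_{\mathcal L_i}$ and $\psi_2=(2^j\delta/y)\psi\one_{\mathcal L_j}$. This shows that the pairs in $\mathcal E_y$ with $L_u\ge H$ have total weight
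\[ \ll e^{-3Hu/4}R(y),\qquad\text{where } R(y)=y^{1/2}\theta^{1/4}(m_im_j)^{3/4}. \]
In particular, $\mathcal E_y$ has weight $O(R(y))$.

Fix $s_0\ge1$ such that $4\sum_{s\ge s_0}2^{(s+1)/4-s/2}\le1/8$, and let $J\ge1$. If $L_{2^s}(q,q')\le J2^{-s/2}$ for all $s\ge s_0$, then
\[ \log F(q,q')\le O(1)+4\sum_{s\ge s_0}2^{(s+1)/4}L_{2^s}(q,q')\le O(1)+J/8 . \]
The remaining pairs in $\mathcal E_y$ have weight $\ll R(y)\sum_{s\ge s_0}\exp(-\frac34J2^{s/2})\ll e^{-J}R(y)$. Summing over $J\in\mathbb N$ gives $\sum_{\mathcal E_y}\lambda_q\lambda_{q'}F^4\ll R(y)$. Using $F\ge1$ and H\"older's inequality, we obtain
\[ \sum_{\mathcal E_y}\lambda_q\lambda_{q'}F\ll\min\big\{R(y),\ y^{1/8}\theta^{1/16}(m_im_j)^{15/16}\big\}. \]
Now divide by $y^{1/4}$ and sum over $y\in2^{\mathbb Z}$, using the first bound for $y\le1$ and the second for $y>1$.
\end{proof}

Let $X_j=\sum_{q\in\mathcal L_j}\one_{A_q}$ and $\bar m_j=m_j+m_j^2$. Let $\E_n$ be the conditional expectation with respect to the dyadic intervals of length $2^{-n}$, and let $\Delta_n=\E_n-\E_{n-1}$ for $n\ge1$.

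\begin{lem}\label{scalelemma} With absolute implied constants,
\begin{align}
\sum_{\substack{q\in\mathcal L_i,\ q'\in\mathcal L_j\\ q\ne q'}}|\Cov(\one_{A_q},\one_{A_{q'}})|&\ll2^{-|i-j|/16}\big((m_im_j)^{3/4}+m_im_j\big),\label{cov}\\
\|\Delta_nX_j\|^2&\ll2^{-|n-j|/16}\,\bar m_j .\label{local}
\end{align}
\end{lem}

\begin{proof} The measure of $A_q\cap A_{q'}$ is $K(q,q')$ with $k=\one_{(-r_q,r_q)}*\one_{(-r_{q'},r_{q'})}$. For $i\le j$ we may take $\delta=2^{1-i}$ and $V=4\min\{r_q,r_{q'}\}$, so that $V\delta\ll r_qr_{q'}$. Lemmas \ref{pairlemma} and \ref{gcdlemma} now give \eqref{cov}. In particular, $\|X_j-m_j\|^2\ll\bar m_j$.

Let $t=2^{-j}$, and let $U(\alpha)=\sum_{q\in\mathcal L_j}\sum_{\gcd(p,q)=1}u_q(\alpha-p/q)$ with given functions $u_q$ on $\mathbb R$. Then $\|U\|^2=\sum_{q,q'}K(q,q')$, where $k(x)=\int u_q(s)u_{q'}(s+x)\dd s$. The total variation of $k$ is at most $\int|u_q|$ times that of $u_{q'}$. We use two choices of $u_q$.

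First, let $n\le j$, $\delta=2^{-(n+j)/2}$ and $\chi=\delta^{-1}\one_{(0,\delta)}$, and take $u_q=\one_{(-r_q,r_q)}*\chi$. Here $V\ll t^2/\delta$, and the support of $k$ has size $O(\delta)$. Lemmas \ref{pairlemma} and \ref{gcdlemma} yield $\|X_j*\chi-m_j\|^2\ll(t/\delta)^{1/8}\bar m_j$. The integral of $X_j-X_j*\chi$ over a dyadic interval is bounded by the integral of $|X_j-m_j|$ over the $\delta$-neighborhoods of the two endpoints. By the Cauchy--Schwarz inequality, $\|\E_n(X_j-X_j*\chi)\|^2\ll2^n\delta\,\bar m_j$. Hence $\|\E_nX_j-m_j\|^2\ll2^{-(j-n)/16}\bar m_j$, which proves \eqref{local} for $n\le j$.

Second, let $n\ge j$ and $|s|\le2^{-n}$, and take $u_q(x)=\one_{(-r_q,r_q)}(x+s)-\one_{(-r_q,r_q)}(x)$. Here $V\ll|s|$, the support of $k$ has size $O(t)$, and $\int k=0$. The same lemmas yield $\|X_j(\cdot+s)-X_j\|^2\ll(|s|/t)\bar m_j$. By Jensen's inequality,
\begin{equation}\label{fine}
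\|X_j-\E_nX_j\|^2\ll2^{j-n}\bar m_j\qquad(n\ge j),
\end{equation}
which proves \eqref{local} for $n>j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse} (i)] The diagonal terms in $\sigma_N^2$ sum to $\Psi_N-\sum_q\lambda_q^2=\Psi_N+O(\sum_jm_j^2)$. The remaining terms are bounded by summing \eqref{cov} over $i$ and $j$.
\end{proof}

\section{Farey neighbors with arbitrary denominators}\label{fareysection}

\subsection{Congruence conditions}

Throughout this section $Q\to\infty$ along a fixed sequence. The functions $a,b,I$ are real, may depend on $Q$, and are uniformly bounded. We set $a=b=0$ beyond $Q$. Call $I:\mathbb R/M\mathbb Z\to\mathbb R$ \emph{admissible} if it has mean zero and Lipschitz constant $o(Q^2)$.

Fix $M\ge1$ and $\gamma_0\in\mathrm{SL}(2,\mathbb Z/M\mathbb Z)$. Let $\mathcal V$ be the set of coprime pairs $(y,z)\in\mathbb N^2$ congruent to the bottom row of $\gamma_0$. Each such pair is the bottom row of a matrix
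\[ \gamma=\begin{pmatrix}p&p'\\y&z\end{pmatrix}\in\mathrm{SL}(2,\mathbb Z),\qquad\gamma\equiv\gamma_0\pmod M . \]
This matrix is unique up to adding a multiple of $M(y,z)$ to its top row. Hence $x(y,z)=p/y$ is well defined in $\mathbb R/M\mathbb Z$. We call $(a,b)$ a \emph{null pair} if
\[ T:=Q^{-2}\sum_{(y,z)\in\mathcal V}a(y)b(z)I(x(y,z))\to0 \]
for all $M$, all $\gamma_0$ and all admissible $I$.

Null pairs are preserved under finite linear combinations in $b$ with bounded coefficients. They are also preserved when $b$ is multiplied by the indicator of a residue class, as we see by splitting $\mathcal V$ into classes modulo a multiple of $M$.

Moreover, $(a,b)$ is null if and only if $(b,a)$ is null. Indeed, the matrix $\left(\begin{smallmatrix}-p'&-p\\z&y\end{smallmatrix}\right)$ belongs to $\mathrm{SL}(2,\mathbb Z)$, and $-p'/z=-p/y+1/(yz)$. The term $1/(yz)$ changes $T$ by $o(1)$.

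Let $\mathcal I$ be the class of the functions $\one_{(0,\rho Q]}$ with a fixed $\rho\in[0,1]$. The next proof uses the thickening method of Marklof \cite{MA}; see \cite{HE} for Farey fractions in finite covers.

\begin{lem}\label{baselemma} If $a,b\in\mathcal I$, then $(a,b)$ is null.
\end{lem}

\begin{proof} By approximation, we may replace $a(y)b(z)$ by $w(y/Q,z/Q)$, where $w$ is continuous with compact support in $(0,\infty)^2$. Let $G=\mathrm{SL}(2,\mathbb R)$, let $\Gamma(M)$ be the principal congruence subgroup, and put
\[ u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad g(x)=u(x)\begin{pmatrix}1/Q&0\\0&Q\end{pmatrix},\qquad\beta(v,v')=\begin{pmatrix}v'&1/v\\-v&0\end{pmatrix}. \]
Then $g(x)u(s)=g(x+s/Q^2)$, and $\gamma^{-1}g(x)=\beta(y/Q,z/Q)\,u(Q^2(x-p/y))$ for $y\ne0$.

The matrices $\beta(v,v')u(s)$ with $v>0$ parametrize the open subset of $G$ on which the lower left entry is negative. Fix $h\in C_c(\mathbb R)$ with $\int h=1$. Define $\Theta\in C_c(G)$ by $\Theta(\beta(v,v')u(s))=w(v,v')h(s)$, with $\Theta=0$ elsewhere. The function $\Phi(g)=\sum_{\gamma\equiv\gamma_0}\Theta(\gamma^{-1}g)$ is continuous with compact support on $\Gamma(M)\backslash G$. Unfolding the sum gives
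\[ \int_0^M\Phi(g(x))I(x)\dd x=Q^{-2}\sum_{(y,z)\in\mathcal V}w(y/Q,z/Q)I(x(y,z))+o(1). \]

Fix $R>0$, let $\Phi_R(g)=R^{-1}\int_0^R\Phi(gu(s))\dd s$, and let $c$ be the mean of $\Phi$ with respect to the invariant probability measure. Since $I$ is admissible, replacing $\Phi$ by $\Phi_R-c$ changes the integral by $o(1)$. The integral is thus $\ll\int_0^M|\Phi_R(g(x))-c|\dd x+o(1)$. Long closed horocycles equidistribute \cite{SAR,EM}, so the last integral tends to $M$ times the $L^1$ norm of $\Phi_R-c$ on $\Gamma(M)\backslash G$. This norm tends to $0$ as $R\to\infty$ by the ergodicity of the horocycle flow.
\end{proof}

\subsection{Removing one weight}

\begin{lem}\label{steplemma} Let $\mathcal C$ be either $\mathcal I$ or the class of all bounded functions. If $(a,b)$ is null for all $a\in\mathcal C$ and $b\in\mathcal I$, then it is null for all $a\in\mathcal C$ and all bounded $b$.
\end{lem}

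\begin{proof} Fix $M,\gamma_0,I,a,b$. Let $\mathcal P$ be a finite set of primes $\ell\equiv1\pmod M$, and let $\Lambda=\sum_{\ell\in\mathcal P}1/\ell$. The implied constants below do not depend on $\mathcal P$, and $o(1)$ refers to $Q\to\infty$ with $\mathcal P$ fixed.

Let $D=M\cdot((\max\mathcal P)^3)!$. Partition the integers in $(0,Q]$ into cells by intersecting $D$ intervals of equal length with the residue classes modulo $D$. Let $b_0$ be the function obtained by averaging $b$ over each cell. By assumption, $(a,b_0)$ is null. We may therefore replace $b$ by $b-b_0$, and assume that
\begin{equation}\label{uniform}
\sum_{z\in J}b(z)\ll Q/D
\end{equation}
for every finite arithmetic progression $J$ whose difference divides $D$.

The Tur\'an--Kubilius inequality gives $\sum_{y\le Q}(\sum_{\ell\in\mathcal P}\one_{\{\ell\mid y\}}-\Lambda)^2\ll\Lambda Q$. Consequently
\[ T=\frac1\Lambda\sum_{\ell\in\mathcal P}T_\ell+O(\Lambda^{-1/2}),\qquad T_\ell=Q^{-2}\sum_{\substack{(n,z)\in\mathcal V\\ \ell\nmid z}}a(\ell n)b(z)I(x(\ell n,z)). \]
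Write $I=I_\ell^\flat+I_\ell^\sharp$, where $I_\ell^\flat(x)=\ell^{-1}\sum_{k=1}^{\ell}I(x+Mk/\ell)$. Let $T_\ell=T_\ell^\flat+T_\ell^\sharp$ be the corresponding decomposition.

\medskip\noindent\textbf{The sum $T_\ell^\flat$.} If $\left(\begin{smallmatrix}p&p'\\ \ell n&z\end{smallmatrix}\right)\equiv\gamma_0$, then also $\left(\begin{smallmatrix}p&\ell p'\\ n&z\end{smallmatrix}\right)\equiv\gamma_0$. Thus $\ell x(\ell n,z)=x(n,z)$ in $\mathbb R/M\mathbb Z$. As $I_\ell^\flat$ has period $M/\ell$, the value $I_\ell^\flat(x(\ell n,z))$ is a function of $x(n,z)$. For fixed $n$, both $x(n,z)$ and the condition $(n,z)\in\mathcal V$ depend only on $z$ modulo $Mn$.

At a cost of $O(\ell^{-2})$ we may drop the condition $\ell\nmid z$ and restrict to $Q/\ell^2<n\le Q/\ell$. The Cauchy--Schwarz inequality over $n$ and the residue classes modulo $Mn$ then gives
\[ T_\ell^\flat\ll\frac1{\ell^2}+\frac1{\ell Q}\Bigg(\sum_{Q/\ell^2<n\le Q/\ell}\ \sum_{z_1\equiv z_2\ (\mathrm{mod}\ Mn)}b(z_1)b(z_2)\Bigg)^{1/2}. \]
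The terms with $z_1=z_2$ contribute $O(Q^2/\ell)$ to the double sum. The other terms have $z_2=z_1+dMn$ with $1\le|d|\le\ell^2$. For fixed $z_1$ and $d$, the sum over $n$ is $O(Q/D)$ by \eqref{uniform}. These terms thus contribute $O(\ell^2Q^2/D)=O(Q^2/\ell)$ as well. Hence $T_\ell^\flat\ll\ell^{-3/2}$.

\medskip\noindent\textbf{The sum $T_\ell^\sharp$.} Let $L$ be a power of $2$. Sum $T_\ell^\sharp$ over $\ell\in\mathcal P\cap(L,2L]$, and apply the Cauchy--Schwarz inequality in $n\le Q/L$ and $z\le Q$ to remove $b$. This gives
\[ \bigg|\sum_{\ell}T_\ell^\sharp\bigg|^2\ll\frac1{LQ^2}\sum_{\ell,\ell'}\ \sum_{\substack{(n,z)\in\mathcal V,\ z\le Q\\ \gcd(z,\ell\ell')=1}}a(\ell n)a(\ell'n)I_\ell^\sharp(x(\ell n,z))I_{\ell'}^\sharp(x(\ell'n,z)). \]
The terms with $\ell=\ell'$ contribute $O(1/L)$ to the right-hand side.

Let $\ell\ne\ell'$, and split the inner sum according to $(n,z)$ modulo $M'=M\ell\ell'$. Since $z$ is invertible modulo $\ell\ell'$, we can choose a matrix $\left(\begin{smallmatrix}p&p'\\n&z\end{smallmatrix}\right)\equiv\gamma_0\pmod M$ with $\ell\ell'\mid p'$. Its class modulo $M'$ is determined by that of $(n,z)$. Let $x'(n,z)=p/n\in\mathbb R/M'\mathbb Z$ be the point attached to this class. The matrix $\left(\begin{smallmatrix}p&p'/\ell\\ \ell n&z\end{smallmatrix}\right)$ shows that $x(\ell n,z)=x'(n,z)/\ell$, and similarly for $\ell'$. The product of the last two factors is therefore $I'(x'(n,z))$, where
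\[ I'(x)=I_\ell^\sharp(x/\ell)\,I_{\ell'}^\sharp(x/\ell'). \]
The average of $I'(x+M\ell'k)$ over $1\le k\le\ell$ vanishes, so $I'$ is admissible modulo $M'$. The function $n\mapsto a(\ell n)a(\ell'n)$ belongs to $\mathcal C$. By assumption, the inner sum is $o(Q^2)$.

We conclude that $\sum_{\ell\in\mathcal P\cap(L,2L]}T_\ell^\sharp\ll L^{-1/2}+o(1)$. Summing over $L$ and adding the terms $T_\ell^\flat$, we find that $\limsup|T|\ll\Lambda^{-1}+\Lambda^{-1/2}$. By Dirichlet's theorem, $\Lambda$ can be arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bilinear}] Lemma \ref{baselemma} and Lemma \ref{steplemma} with $\mathcal C=\mathcal I$ show that $(a,b)$ is null for $a\in\mathcal I$ and bounded $b$. By symmetry, it is null for bounded $a$ and $b\in\mathcal I$. A second application of Lemma \ref{steplemma} shows that every bounded pair is null.

Suppose that the theorem fails for some $\varepsilon$, and take a sequence of counterexamples with $\eta\to0$. As $|I|\le\eta Q^2$, we must have $Q\to\infty$. This contradicts the case $M=1$ of what we just proved, since then $x(y,z)=\bar z/y$.
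\end{proof}

\section{Limit laws for the counting function}\label{limitsection}

\subsection{Martingale approximation}

We write $S=S_N$, $\Psi=\Psi_N$ and $\sigma=\sigma_N$. Under the hypotheses of Theorem \ref{sparse} (ii) we have $\sum_j\bar m_j\ll\Psi$. The same holds if $\psi(q)\le C/q$. In that case every $q\in\mathcal L_j$ satisfies $q^2\le C2^{j+1}$, so distinct fractions with such denominators are at least $1/(C2^{j+1})$ apart. Therefore
\begin{equation}\label{bounded}
m_j\le\sup X_j\le4C+1 .
\end{equation}
In both cases, \eqref{local} and the orthogonality of the $\Delta_n$ give
\begin{equation}\label{weighted}
\Var\sum_jc_jX_j\ll\Psi\sup_jc_j^2
\end{equation}
for all real $c_j$. In particular, $\sigma^2\ll\Psi$.

Given $B\in\mathbb N$, partition $\mathbb N$ into consecutive blocks $\mathcal B_1,\mathcal B_2,\ldots$ of length $B$, except that $1\le|\mathcal B_1|\le B$. At most $|n-j|$ of these $B$ partitions separate two given integers $n$ and $j$. We may thus fix a partition, depending on $N$, for which
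\begin{equation}\label{offset}
\sum_{n,j\text{ in different blocks}}2^{-|n-j|/32}\,\bar m_j\ll\Psi/B .
\end{equation}
Put
\[ Z_i=\sum_{j\in\mathcal B_i}X_j,\qquad z_i=\E Z_i,\qquad Y_i=Z_i-z_i,\qquad P_i=Z_i(Z_i-1). \]
Since $\E P_i$ is the sum of the overlaps within a block, \eqref{cov} shows that
\begin{equation}\label{pairs}
\E P_i\ll_B\sum_{j\in\mathcal B_i}(m_j^{3/2}+m_j^2).
\end{equation}

\begin{lem}\label{martingalelemma} Assume that $\Psi\to\infty$ and $\sum_j\bar m_j\ll\Psi$. Suppose that for every fixed $B$ there is a constant $H=H(B)$ such that
\begin{equation}\label{conditions}
\sum_i\E\big(Y_i^2\one_{\{|Y_i|>H\}}\big)=o(\Psi)\qquad\text{and}\qquad\E\bigg|\sum_i(Y_i^2-\E Y_i^2)\bigg|=o(\Psi).
\end{equation}
Then \eqref{cf} holds.
\end{lem}

\begin{proof} The variables $\xi_i=\sum_{n\in\mathcal B_i}\Delta_nY_i$ are martingale differences. By orthogonality,
\begin{align*}
\bigg\|S-\Psi-\sum_i\xi_i\bigg\|^2&=\sum_i\sum_{n\in\mathcal B_i}\bigg\|\sum_{j\notin\mathcal B_i}\Delta_nX_j\bigg\|^2,\\
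\sum_i\|Y_i-\xi_i\|^2&=\sum_i\sum_{n\notin\mathcal B_i}\bigg\|\sum_{j\in\mathcal B_i}\Delta_nX_j\bigg\|^2 .
\end{align*}
Apply the Cauchy--Schwarz inequality with weights $2^{-|n-j|/32}$ to the sums over $j$. By \eqref{local} and \eqref{offset}, both expressions are $O(\Psi/B)$, with a constant independent of $B$. It follows that
\[ \sum_i\E\xi_i^2=\sigma^2+O(\Psi/\sqrt B)\qquad\text{and}\qquad\E\bigg|\sum_i(\xi_i^2-Y_i^2)\bigg|\ll\Psi/\sqrt B . \]

Let $B\to\infty$ with $N$ so slowly that \eqref{conditions} remains true and $H=o(\sqrt\Psi)$. It is enough to prove \eqref{cf} along subsequences on which $\sigma^2/\Psi$ tends to a limit $v$. The case $v=0$ is trivial. Otherwise, we have $\Psi^{-1}\sum_i\xi_i^2\to v$ in $L^1$. The inequality
\[ \xi_i^2\one_{\{|\xi_i|>2H\}}\le4Y_i^2\one_{\{|Y_i|>H\}}+4(\xi_i-Y_i)^2 \]
shows that $\Psi^{-1/2}\max_i|\xi_i|\to0$ in $L^2$. By McLeish's theorem \cite[Theorem 2.3]{MC}, these two properties imply $\Psi^{-1/2}\sum_i\xi_i\overset d\to\mathcal N(0,v)$. Hence $(S-\Psi)/\sqrt\Psi$ has the same limit.
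\end{proof}

\subsection{The quadratic variation}

It remains to check \eqref{conditions}. From now on $B$ is fixed, and implied constants may depend on it.

\begin{proof}[Proof of Theorem \ref{sparse} (ii)] We have $\sum_jm_j^{3/2}\le(\Psi\sum_jm_j^2)^{1/2}=o(\Psi)$. Thus $\sigma^2\sim\Psi$ by part (i), and $\sum_i(\E P_i+z_i^2)=o(\Psi)$ by \eqref{pairs}. The identity $Y_i^2-Z_i=P_i-2z_iZ_i+z_i^2$ now gives $\sum_i\E|Y_i^2-Z_i|=o(\Psi)$. Since $\sum_iZ_i=S$ has variance $O(\Psi)$, the second condition in \eqref{conditions} follows.

If $|Y_i|>2$, then either $Z_i\ge2$ or $z_i>1$. Hence $\E(Z_i\one_{\{|Y_i|>2\}})\le\E P_i+z_i^2$, and the first condition holds with $H=2$. Lemma \ref{martingalelemma} completes the proof.
\end{proof}

Now assume that $\psi(q)\le C/q$, and let $n_i=\min\mathcal B_i$. By \eqref{bounded}, the variables $Z_i$ and $P_i$ are uniformly bounded.

\begin{lem}\label{forgetlemma} As $g\to\infty$, we have $\E|\E_{n_i-g}P_i-\E P_i|\to0$ uniformly in $N$ and in all $i$ with $n_i>g$.
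\end{lem}

\begin{proof} Consider any sequence of triples $(N,i,g)$ with $n_i>g\to\infty$, and put $Q=(C2^{n_i+B})^{1/2}$. All denominators occurring in $Z_i$ satisfy $q\le Q$ and $Q^2r_q\le C2^B$. For this proof, set $r_q=0$ for all other $q$.

The quantity in the lemma equals $\int P_iI_0$, where $I_0$ is the sign of $\E_{n_i-g}P_i-\E P_i$ minus its mean. Let $I$ be the average of $I_0$ over shifts in $(0,2^{-n_i+g/2})$. Then $I=I_0$ outside a set of measure at most $2^{-g/2}$. Further, $I$ is bounded, has mean zero, and has Lipschitz constant $o(Q^2)$. It suffices to show that $\int P_iI\to0$.

The intervals around two reduced fractions $p/q\ne p'/q'$ can meet only if $D=pq'-p'q$ satisfies $0<|D|\le C2^{B+1}$. Their intersection has length $Q^{-2}H_D(Q^2r_q,Q^2r_{q'},q/Q,q'/Q)$. Here $H_D(v,v',s,s')$ denotes the length of the intersection of $(-v,v)$ with $D/(ss')+(-v',v')$, and $H_D=0$ if $ss'=0$. On the intersection of the two intervals we have $I=I(p/q)+o(1)$.

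The function $H_D$ is continuous on a fixed compact box, so it can be uniformly approximated by polynomials. For given $D,q,q'$ there are at most $|D|$ choices of $(p,p')$ with $0\le p<q$. It is thus enough to prove that
\begin{equation}\label{goal}
\sum_{\substack{q,q'\le Q,\ 0\le p<q\\ pq'-p'q=D}}a(q)b(q')I(p/q)=o(Q^2)
\end{equation}
for each fixed $D\ne0$ and all bounded $a,b$, where the sum is over reduced fractions.

Both $\gcd(p,q)$ and $\gcd(p',q')$ divide $D$. By M\"obius inversion, we may therefore drop the coprimality conditions, at the cost of replacing $D$ by a divisor and rescaling $a$ and $b$. Next, fix $e=\gcd(q,q')$, which also divides $D$, and write $q=ey$, $q'=ez$. The possible values of $p/q$ modulo $1$ are $((D/e)\bar z/y+k)/e$ with $1\le k\le e$. The sum over $p$ is thus $\tilde I(\bar z/y)$, where
\[ \tilde I(x)=\sum_{k=1}^eI\left(\frac{(D/e)x+k}e\right). \]
This function is $1$-periodic and bounded, with mean zero and Lipschitz constant $o(Q^2)$. Theorem \ref{bilinear} now gives \eqref{goal}.
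\end{proof}

\begin{proof}[Proof of Theorem \ref{dense} (i)] The first condition in \eqref{conditions} is trivial, since the $Y_i$ are bounded. For the second, write $Y_i^2=P_i+(1-2z_i)Z_i+z_i^2$. The sum of the middle terms has variance $O(\Psi)$ by \eqref{weighted}. It remains to show that $\E|\sum_i(P_i-\E P_i)|=o(\Psi)$.

Fix $\varepsilon>0$ and an integer $g>B$. By \eqref{pairs}, the blocks with $z_i\le\varepsilon$ contribute $O(\sqrt\varepsilon\,\Psi)$. The blocks with $n_i\le g$ contribute $O(g)$. For each of the at most $\Psi/\varepsilon$ remaining blocks, we write
\[ P_i-\E P_i=(P_i-\E_{n_i+g}P_i)+\sum_{-g<h\le g}\Delta_{n_i+h}P_i+(\E_{n_i-g}P_i-\E P_i). \]
As $P_i$ is a Lipschitz function of $Z_i$, the first term has $L^2$ norm $O(2^{-g/2})$ by \eqref{fine}. For fixed $h$, the variables $\Delta_{n_i+h}P_i$ are bounded and pairwise orthogonal. The middle terms therefore contribute $O(g\sqrt{\Psi/\varepsilon})$ in total. The last term is estimated by Lemma \ref{forgetlemma}. Divide by $\Psi$, and let $N\to\infty$, $g\to\infty$ and $\varepsilon\to0$ in this order. This proves \eqref{conditions}, and Lemma \ref{martingalelemma} applies.
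\end{proof}

\section{A lower bound for the variance}\label{lowersection}

The lower bound rests on the fact that an exceptionally good approximation is followed by a long range of denominators with no solutions.

\begin{proof}[Proof of Theorem \ref{dense} (ii)] In view of part (i), we only need $\sigma^2\gg\Psi$. Since $q^2\le C2^{j+1}$ on $\mathcal L_j$, we have $m_j\ll C$. For small $C$, Theorem \ref{sparse} (i) gives $\sigma^2=(1+O(\sqrt C))\Psi$, and we are done.

Now let $q\psi(q)\asymp1$ on the support of $\psi$. For $k\ge0$, let $v_k\ll1$ be the sum of $\lambda_q$ over $2^{k-1}<q\le\min\{2^k,N\}$. Then $\sum_jm_j^2\ll\sum_kv_k^2$. Theorem \ref{sparse} (i) gives $\sigma^2\ge\Psi/2$ if $\sum_kv_k^2$ is a sufficiently small multiple of $\Psi$. We may thus assume that $\sum_kv_k^2\gg\Psi$.

Let $T$ be a large even integer, on which the implied constants do not depend until it is fixed. Changing $S$ by $O_T(1)$, we may assume that $v_k=0$ for $k\le2T$. Let $\tilde A_q$ be the sets defined by the radii $\tilde r_q=2^{-T}q^{-2}$, with measures $\tilde\lambda_q$. Put
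\[ U_k=\sum_{2^{k-1}<q\le2^k}\one_{\tilde A_q},\qquad W_k=\sum_{h=1}^Tv_{k+h},\qquad U=\sum_{k\ge0}W_kU_k,\qquad W=\sum_{k\ge0}W_k^2 . \]
We have $\E U_k\asymp2^{-T}$ and $W\ge T\sum_kv_k^2\gg T\Psi$. Applying \eqref{cov} to the sets $\tilde A_q$ gives $\Cov(U_k,U_l)\ll2^{-|k-l|/8}$, and hence $\Var U\ll W$.

We next estimate $\Cov(S,U_k)$. Let $q\in(2^{l-1},2^l]$ lie in the support of $\psi$, and let $q'\in(2^{k-1},2^k]$. Choose a constant $A\in\mathbb N$ with $(C+1)2^{1-A}\le1$. If $A\le l-k\le T-A$, then $q\ne q'$ and $r_q+\tilde r_{q'}\le1/(qq')$. The sets $A_q$ and $\tilde A_{q'}$ are then disjoint, so such an $l$ contributes exactly $-v_l\,\E U_k$.

For any $l$ and $q\ne q'$, Lemma \ref{pairlemma} gives
\[ \Cov(\one_{A_q},\one_{\tilde A_{q'}})\ll\lambda_q\tilde\lambda_{q'}\frac{\gcd(q,q')^{1/4}F(q,q')}{(2^{k-l}+2^{l-k-T})^{1/4}} . \]
The function $F(n,1)^2$ has bounded mean values. Sorting by $e=\gcd(q,q')$, we find that
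\[ \sum_{q\le2^l,\ q'\le2^k}\gcd(q,q')^{1/2}F(q,q')^2\ll2^{k+l}\sum_ee^{-3/2}\ll2^{k+l}. \]
Since $\lambda_q\ll2^{-l}$ and $\tilde\lambda_{q'}\ll2^{-k-T}$, the Cauchy--Schwarz inequality yields
\[ \sum_{q,q'}\lambda_q\tilde\lambda_{q'}\gcd(q,q')^{1/4}F(q,q')\ll2^{-T}v_l^{1/2}. \]
The terms with $q=q'$ contribute $O(2^{-T}v_k)$, because $\tilde\lambda_q\ll2^{-T}\lambda_q$ on the support of $\psi$. Altogether, with $\omega(h)=2^{-|h|/4}+2^{-|h-T|/4}$ and $v_l=0$ for $l<0$,
\begin{equation}\label{covSU}
\Cov(S,U_k)=-W_k\,\E U_k+O\bigg(2^{-T}\sum_{h\in\mathbb Z}\omega(h)v_{k+h}^{1/2}\bigg).
\end{equation}

Split the indices into consecutive intervals of length $T/2$, and let $u_n$ be the sum of $v_l$ over the $n$th interval. Each interval with $u_n\ne0$ is contained in at least $T/2$ of the windows $(k,k+T]$ with $k\ge0$. Thus $\sum_nu_n^2\ll W/T$. As $l$ runs through one interval, $W_{l-h}$ is bounded by a sum of four consecutive $u_n$. Hence $\sum_kW_kv_{k+h}\ll\sum_nu_n^2\ll W/T$ uniformly in $h$. Using $v^{1/2}\le\sqrt T\,v+1/\sqrt T$ and $\sum_kW_k\le T\Psi\ll W$, we obtain
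\[ \sum_kW_kv_{k+h}^{1/2}\ll W/\sqrt T . \]

Multiply \eqref{covSU} by $W_k$, and sum over $k$. Since $\sum_h\omega(h)\ll1$, a sufficiently large fixed $T$ gives $|\Cov(S,U)|\gg W$. Therefore
\[ \sigma^2\ge\frac{\Cov(S,U)^2}{\Var U}\gg W\gg\Psi . \qedhere \]
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{ABH} C.\ Aistleitner, B.\ Borda and M.\ Hauke: \textit{On the metric theory of approximations by reduced fractions: a quantitative Koukoulopoulos--Maynard theorem.} Compos.\ Math.\ 159 (2023), 207--231.

\bibitem{BC} S.\ Bettin and V.\ Chandee: \textit{Trilinear forms with Kloosterman fractions.} Adv.\ Math.\ 328 (2018), 1234--1262.

\bibitem{BO} B.\ Borda: \textit{Equidistribution of continued fraction convergents in $\mathrm{SL}(2,\mathbb Z_m)$ with an application to local discrepancy.} arXiv preprint (2023).

\bibitem{BSZ} J.\ Bourgain, P.\ Sarnak and T.\ Ziegler: \textit{Disjointness of Moebius from horocycle flows.} From Fourier Analysis and Number Theory to Radon Transforms and Geometry, 67--83, Springer, New York, 2013.

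\bibitem{DS} R.\ Duffin and A.\ Schaeffer: \textit{Khintchine's problem in metric Diophantine approximation.} Duke Math.\ J.\ 8 (1941), 243--255.

\bibitem{DFI} W.\ Duke, J.\ Friedlander and H.\ Iwaniec: \textit{Bilinear forms with Kloosterman fractions.} Invent.\ Math.\ 128 (1997), 23--43.

\bibitem{ER} P.\ Erd\H os: \textit{On the distribution of the convergents of almost all real numbers.} J.\ Number Theory 2 (1970), 425--441.

\bibitem{EM} A.\ Eskin and C.\ McMullen: \textit{Mixing, counting, and equidistribution in Lie groups.} Duke Math.\ J.\ 71 (1993), 181--209.

\bibitem{FU} M.\ Fuchs: \textit{On a problem of W.\ J.\ LeVeque concerning metric Diophantine approximation.} Trans.\ Amer.\ Math.\ Soc.\ 355 (2003), 1787--1801.

\bibitem{HA} M.\ Hauke: \textit{A century of metric Diophantine approximation and half a decade since Koukoulopoulos--Maynard.} arXiv:2505.08901.

\bibitem{HVW} M.\ Hauke, S.\ Vazquez and A.\ Walker: \textit{Proving the Duffin--Schaeffer conjecture without GCD graphs.} arXiv:2404.15123.

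\bibitem{HE} B.\ Heersink: \textit{Equidistribution of Farey sequences on horospheres in covers of $\mathrm{SL}(n+1,\mathbb Z)\backslash\mathrm{SL}(n+1,\mathbb R)$ and applications.} arXiv:1712.03258.

\bibitem{KAC} M.\ Kac: \textit{Probability methods in some problems of analysis and number theory.} Bull.\ Amer.\ Math.\ Soc.\ 55 (1949), 641--665.

\bibitem{KAT} I.\ K\'atai: \textit{A remark on a theorem of H.\ Daboussi.} Acta Math.\ Hungar.\ 47 (1986), 223--225.

\bibitem{KM} D.\ Koukoulopoulos and J.\ Maynard: \textit{On the Duffin--Schaeffer conjecture.} Ann.\ of Math.\ (2) 192 (2020), 251--307.

\bibitem{KMY} D.\ Koukoulopoulos, J.\ Maynard and D.\ Yang: \textit{An almost sharp quantitative version of the Duffin--Schaeffer conjecture.} arXiv:2404.14628.

\bibitem{LE} W.\ LeVeque: \textit{On the frequency of small fractional parts in certain real sequences, I, II.} Trans.\ Amer.\ Math.\ Soc.\ 87 (1958), 237--261, and 94 (1960), 130--149.

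\bibitem{MA} J.\ Marklof: \textit{The asymptotic distribution of Frobenius numbers.} Invent.\ Math.\ 181 (2010), 179--207.

\bibitem{MC} D.\ McLeish: \textit{Dependent central limit theorems and invariance principles.} Ann.\ Probab.\ 2 (1974), 620--628.

\bibitem{PH} W.\ Philipp: \textit{Mixing sequences of random variables and probabilistic number theory.} Mem.\ Amer.\ Math.\ Soc.\ 114 (1971).

\bibitem{PV} A.\ Pollington and R.\ Vaughan: \textit{The $k$-dimensional Duffin and Schaeffer conjecture.} Mathematika 37 (1990), 190--200.

\bibitem{SA} J.\ Samur: \textit{A functional central limit theorem in Diophantine approximation.} Proc.\ Amer.\ Math.\ Soc.\ 111 (1991), 901--911.

\bibitem{SAR} P.\ Sarnak: \textit{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series.} Comm.\ Pure Appl.\ Math.\ 34 (1981), 719--739.

\bibitem{SZ} P.\ Sz\"usz: \textit{Verallgemeinerung und Anwendungen eines Kusminschen Satzes.} Acta Arith.\ 7 (1961/62), 149--160.

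\bibitem{VA} J.\ Vaaler: \textit{On the metric theory of Diophantine approximation.} Pacific J.\ Math.\ 76 (1978), 527--539.

\end{thebibliography}
\end{document}
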